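\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title[A Telescoping Proof of Jury's Inequality]{Telescoping Sums, de Branges-Rovnyak Spaces, and Jury's Inequality for Weighted Composition Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Jury showed that a weighted composition operator $T_fC_b$ on the Hardy space $H^2$ has norm at most $\|f\|_{H(b)}$, where $H(b)$ is the de Branges-Rovnyak space of $b$. We prove this with one application of the Cauchy-Schwarz inequality and a telescoping sum, using no theorem about positive kernels. The same computation gives Jury's summation identity. We also prove his theorem on the unit ball, without his lemma on the multiplier properties of the symbol.
\end{abstract}
\maketitle

An analytic self-map $b$ of the unit disk $\mathbb{D}$ acts on functions by the \emph{composition operator} $C_bg=g\circ b$, and together with a weight $f$ it determines the \emph{weighted composition operator} $T_fC_b\,g=f\cdot(g\circ b)$. We consider these operators on the Hardy space $H^2$ of power series $g=\sum g_jz^j$ for which
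$$
\|g\|^2=\sum_{j\geq 0}|g_j|^2=\sup_{0<r<1}\frac{1}{2\pi}\int_0^{2\pi}|g(re^{i\theta})|^2\,d\theta
$$
is finite. The main theorem of Jury's paper \cite{Jury} is the inequality
$$
\|T_fC_b\|\leq \|f\|_{H(b)}
$$
for weights in the de Branges-Rovnyak space $H(b)$. It contains Littlewood's theorem \cite{Littlewood} that $C_b$ is always bounded.

Jury's proof expands the reproducing kernel of $H(b)$ in an orthonormal basis, multiplies by a second positive kernel, and converts the resulting kernel inequality into an operator inequality. The shortest version we know is Dahlin's \cite[Proposition 3]{Dahlin}, which applies to general kernels. It is brief because it calls on three theorems: the positivity criterion for membership in a reproducing kernel Hilbert space, the Schur product theorem, and the positivity criterion for boundedness of a weighted composition operator (for the last, see \cite[Section 4]{KMR}). One can instead use Aronszajn's description of a product of kernels by means of a tensor product \cite{Aronszajn}. Each of these routes starts from the positivity of the kernel of $H(b)$, that is, from the fact that multiplication by $b$ is a contraction on $H^2$.

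The purpose of this note is to pass directly from that fact to the inequality, with none of the intermediate theorems. The adjoint of $T_fC_b$ sends $h$ to the function with Taylor coefficients $\langle h,b^jf\rangle$, and the squares of their moduli are dominated by the terms of a telescoping series. Both ingredients are known in other settings. Telescoping the defects of a contraction is a basic device of dilation theory \cite{NF}, and it underlies the construction of frames from operator orbits; see \cite{AC,GKM} for recent work on such frames. The identification of $T_fC_b$ with the synthesis operator of the orbit $(b^jf)$ is used by Gallardo-Guti\'errez and Partington \cite{GP}. We have not seen the two combined to prove Jury's inequality. The theorems and corollaries below are all due to Jury; our contribution concerns only the proofs.

We begin with the definitions. The Szeg\H{o} kernels $k_w(z)=\sum_{j\geq0}\overline{w}^jz^j$, $w\in\mathbb{D}$, satisfy $\langle g,k_w\rangle=g(w)$, so their span is dense in $H^2$. For $\varphi\in H^\infty$, the integral formula for the norm shows that the operator $T_\varphi g=\varphi g$ has norm at most $\|\varphi\|_\infty$. Fix an analytic map $b:\mathbb{D}\to\mathbb{D}$. Since $T_b$ is a contraction, we may form the self-adjoint operator $D=(I-T_bT_b^*)^{1/2}$, for which
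\begin{equation}\label{E:defect}
\|Dh\|^2=\|h\|^2-\|T_b^*h\|^2,\qquad h\in H^2.
\end{equation}
The \emph{de Branges-Rovnyak space} $H(b)$ is the range of $D$, normed by $\|Du\|_{H(b)}=\|u\|$ for $u\perp\ker D$; see \cite{dBR,Sarason}.

This is one of two equivalent definitions given in \cite{Jury}. The other specifies the reproducing kernel
$$
k^b_w=(1-\overline{b(w)}b)k_w .
$$
To see that they agree, note that $T_b^*k_w=\overline{b(w)}k_w$, so $k_w^b=D(Dk_w)$. Hence $\langle Du,k^b_w\rangle_{H(b)}=\langle u,Dk_w\rangle=(Du)(w)$ for $u\perp\ker D$.

Following \cite{Jury}, we state the theorem for the formal adjoint $C_b^*T_f^*$, the linear map on the span of the Szeg\H{o} kernels that takes $k_w$ to $\overline{f(w)}k_{b(w)}$.

\begin{thm}\label{T:main}
If $f\in H(b)$, then $C_b^*T_f^*$ extends to a bounded operator on $H^2$ of norm at most $\|f\|_{H(b)}$.
\end{thm}
\begin{proof}
Write $f=Du$ with $\|u\|=\|f\|_{H(b)}$. For $h\in H^2$ and $j\geq 0$, the Cauchy-Schwarz inequality and (\ref{E:defect}) give
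$$
|\langle h,b^jf\rangle|^2=|\langle DT_b^{*j}h,u\rangle|^2\leq\|u\|^2\left(\|T_b^{*j}h\|^2-\|T_b^{*(j+1)}h\|^2\right).
$$
The right side telescopes when summed over $j$, so
\begin{equation}\label{E:A}
Ah=\sum_{j\geq0}\langle h,b^jf\rangle z^j
\end{equation}
satisfies $\|Ah\|\leq\|u\|\|h\|$. This is the required extension, because $Ak_w=\sum_j\overline{f(w)b(w)^j}\,z^j=\overline{f(w)}k_{b(w)}$.
\end{proof}

Since $(A^*g)(w)=\langle g,Ak_w\rangle=f(w)g(b(w))$, we have $A^*=T_fC_b$. Thus $T_fC_b$ maps $H^2$ into itself with the same bound. Jury's choice of weight now gives the classical estimate for $C_b$.

\begin{cor}\label{C:littlewood}
Every analytic self-map $b$ of $\mathbb{D}$ induces a bounded composition operator on $H^2$, with
$$
\|C_b\|\leq\left(\frac{1+|b(0)|}{1-|b(0)|}\right)^{1/2}.
$$
\end{cor}
\begin{proof}
The function $f=k_0^b=1-\overline{b(0)}b$ satisfies $|f|\geq 1-|b(0)|$ and $\|f\|_{H(b)}^2=f(0)=1-|b(0)|^2$. So $C_b=T_{1/f}(T_fC_b)$ has norm at most $(1-|b(0)|^2)^{1/2}/(1-|b(0)|)$.
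\end{proof}

Using Parseval's identity in place of the Cauchy-Schwarz inequality turns the proof of Theorem~\ref{T:main} into a proof of the summation identity.

\begin{cor}\label{C:sum}
For every orthonormal basis $(f_m)$ of $H(b)$, the series $\sum_m T_{f_m}C_bC_b^*T_{f_m}^*$ converges strongly to $I$.
\end{cor}
\begin{proof}
We have $f_m=Du_m$, where $(u_m)$ is an orthonormal basis of $(\ker D)^\perp$, a space containing the range of $D$. Let $A_m$ be the operator (\ref{E:A}) for the weight $f_m$. Then
\begin{align*}
\sum_m\|A_mh\|^2&=\sum_{j}\sum_m|\langle DT_b^{*j}h,u_m\rangle|^2\\
&=\sum_j\|DT_b^{*j}h\|^2=\|h\|^2-\lim_{j\to\infty}\|T_b^{*j}h\|^2 .
\end{align*}
The limit is zero, since the $T_b^{*j}$ are contractions and $T_b^{*j}k_w=\overline{b(w)^j}k_w\to0$ for each $w$. Therefore $R_N=I-\sum_{m\leq N}A_m^*A_m$ satisfies $0\leq R_N\leq I$ and $\|R_Nh\|^2\leq\langle R_Nh,h\rangle\to0$.
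\end{proof}

Jury also treats weighted Bergman spaces and spaces on the unit ball $\mathbb{B}^n\subset\mathbb{C}^n$, and for completeness we prove these extensions too. Fix $\alpha\geq1$, and let $H^2_{n,\alpha}$ be the space on $\mathbb{B}^n$ with reproducing kernel
$$
K_w(z)=K(z,w)=(1-\langle z,w\rangle)^{-\alpha}=\sum_\gamma e_\gamma(z)\overline{e_\gamma(w)}.
$$
Here $\gamma$ runs over the multi-indices, and the monomials
$$
e_\gamma(z)=\left(\frac{\Gamma(\alpha+|\gamma|)}{\Gamma(\alpha)\,\gamma!}\right)^{1/2}z^\gamma
$$
form an orthonormal basis. We write $M_f$ for multiplication by $f$, and for a holomorphic map $b:\mathbb{B}^n\to\mathbb{B}^n$ we put
$$
K^b_w(z)=K^b(z,w)=\frac{K(z,w)}{K(b(z),b(w))}=\left(\frac{1-\langle b(z),b(w)\rangle}{1-\langle z,w\rangle}\right)^{\alpha}.
$$

The weighted inequality can again be proved one coefficient at a time. In this generality the telescoping sum gives way to the computation behind the Schur product theorem, and we claim no novelty for that step. What does become simpler is the removal of the weight. In \cite{Jury} this requires showing that the coordinates of $b$ form a row contraction of multipliers, and then that $1/K^b_0$ is a multiplier. By cancelling the weight on the right of $C_b$ rather than on the left, we need only the following standard fact, in which $b$ does not appear.

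\begin{lem}\label{L:kernel}
For $a\in\mathbb{B}^n$, the operator $M_{K_a}$ on $H^2_{n,\alpha}$ has norm at most $(1-|a|)^{-\alpha}$.
\end{lem}
\begin{proof}
Unitary changes of variable preserve $K$, and hence the norm, so we may take $a=(r,0,\dots,0)$ with $r=|a|$. If $\gamma'=\gamma+(1,0,\dots,0)$, then
$$
z_1e_\gamma=\left(\frac{\gamma_1+1}{|\gamma|+\alpha}\right)^{1/2}e_{\gamma'},
$$
so $\|M_{z_1}\|\leq1$. The bound follows because $K_a=(1-rz_1)^{-\alpha}$ is a power series in $z_1$ whose coefficients are nonnegative and sum to $(1-r)^{-\alpha}$.
\end{proof}

\begin{thm}\label{T:ball}
Assume that $K^b$ is positive semidefinite, so that it is the reproducing kernel of a Hilbert space $\mathcal{H}$. Then $C_b$ and the operators $M_fC_b$, $f\in\mathcal{H}$, are bounded on $H^2_{n,\alpha}$, with
$$
\|M_fC_b\|\leq\|f\|_{\mathcal{H}},\qquad \|C_b\|\leq\left(\frac{1+|b(0)|}{1-|b(0)|}\right)^{\alpha/2}.
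$$
\end{thm}
\begin{proof}
For a finite sum $h=\sum_i c_iK_{w_i}$ put
$$
Ah=\sum_i c_i\overline{f(w_i)}K_{b(w_i)},\qquad v_\gamma=\sum_i c_i\overline{e_\gamma(b(w_i))}K^b_{w_i}.
$$
Then $\langle Ah,e_\gamma\rangle=\langle v_\gamma,f\rangle_{\mathcal{H}}$ and
$$
\sum_\gamma\|v_\gamma\|_{\mathcal{H}}^2=\sum_{i,l}c_i\overline{c_l}\,K(b(w_l),b(w_i))\,K^b(w_l,w_i)=\|h\|^2 .
$$
By Cauchy-Schwarz, $\|Ah\|\leq\|f\|_{\mathcal{H}}\|h\|$. So $A$ is well defined and extends to $H^2_{n,\alpha}$ with this bound, and $\langle g,AK_w\rangle=f(w)g(b(w))$ shows that $A^*=M_fC_b$.

Now let $a=b(0)$ and $f=K^b_0=1/(K_a\circ b)$. Then
$$
C_b=(M_fC_b)M_{K_a},\qquad \|f\|_{\mathcal{H}}^2=f(0)=(1-|a|^2)^\alpha,
$$
and Lemma~\ref{L:kernel} gives $\|C_b\|\leq(1-|a|^2)^{\alpha/2}(1-|a|)^{-\alpha}$, as claimed.
\end{proof}

When $n=1$ and $\alpha$ is an integer, $K^b$ is a power of the kernel of $H(b)$, so by the Schur product theorem the hypothesis holds for every $b$. This case is Jury's result for the weighted Bergman spaces.

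We close by pointing out how the proof of Theorem~\ref{T:main} is related to Littlewood's. Identity (\ref{E:defect}) says that $h\mapsto(Dh,T_b^*h)$ is an isometry. Its adjoint is therefore a contraction, which gives
$$
\|f+bh\|^2\leq\|f\|_{H(b)}^2+\|h\|^2,\qquad f\in H(b),\ h\in H^2 .
$$
This is the inequality on which de Branges and Rovnyak \cite{dBR} based their definition of $H(b)$. For a polynomial $p=\sum p_jz^j$, applying it repeatedly to
$$
f\cdot(p\circ b)=p_0f+b\bigl(p_1f+b(p_2f+\cdots)\bigr)
$$
yields $\|f\cdot(p\circ b)\|^2\leq\|f\|_{H(b)}^2\sum|p_j|^2$, the dual form of our telescoping estimate. When $b(0)=0$ and $f=1$, this iteration is Littlewood's argument as presented in \cite[Chapter 1]{Shapiro}. Working with the adjoint removes the need to approximate by polynomials.

\end{document}
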